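\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\U{\mathbf{U}}
\def\C{\mathbb{C}}
\def\H{\mathcal{H}}
\def\En{\mathcal{E}}
\def\O{\mathcal{O}}
\def\K{\mathbf{K}}
\def\uW{\underline{W}}
\def\d{\mathrm{d}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title[Harmonic two-spheres into Grassmannians of arbitrary dimension]{Explicit construction of harmonic two-spheres into Grassmannians of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct all harmonic maps from the two-sphere into the Grassmannian of an arbitrary complex Hilbert space. Each is given by a closed formula in at most $d$ operator polynomials of degree at most $d$, where $d$ is the integer part of the energy measured in the operator norm. In particular the uniton number never exceeds this energy, and the estimate is optimal for every uniton number, already in finite dimensions. We also find the exact range of the uniton number of maps into $G_p(\C^n)$ with a given constant factor $Q$.
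\end{abstract}

\maketitle

\section*{Introduction}

Uhlenbeck \cite{Uhlenbeck} proved that a harmonic two-sphere in $\U(n)$ is a product of at most $n-1$ unitons. Ferreira, Sim\~oes and Wood \cite{FSW} expressed these unitons in terms of meromorphic functions and their derivatives. Ferreira and Sim\~oes \cite{FS} then identified the data, called $F_0$-arrays, that give all harmonic maps of finite uniton number into the Grassmannians of $\C^n$. Similar formulae have since been found for other factorizations and other classical targets \cite{SW,FSW2}. All of this concerns finite-dimensional targets, and Uhlenbeck's finiteness argument uses that an elliptic operator has finite-dimensional kernel. In infinite dimensions, the closest work known to us is the twistor description of harmonic spheres in the Hilbert--Schmidt Grassmannian by Beloshapka and Sergeev \cite{BS}.

Here we remove the restriction on the dimension from the theorem of Ferreira and Sim\~oes, and bound the data that it requires. Let $E$ be any complex Hilbert space. We give one formula for all harmonic maps of finite uniton number from a Riemann surface into the Grassmannian $G_*(E)$ (Theorem \ref{Th:Construction}). Our main result is that it produces \emph{every} harmonic two-sphere $\phi$, from an array of at most $\En(\phi)$ rows whose entries are polynomials of degree at most $\En(\phi)$ (Theorem \ref{Th:Main}). The number $\En(\phi)$ is the energy computed with the operator norm. It is always finite, whereas the usual energy need not be. Both bounds are optimal, and they appear to be new for finite-dimensional $E$ as well. We also show that harmonic spheres in the Hilbert--Schmidt Grassmannian lie in finite-dimensional Grassmannians (Theorem \ref{Th:Compact}).

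The uniton number $r$ of a harmonic sphere in $G_p(\C^n)$ is at most $2\min\{p,n-p\}$ \cite{DS,BG}, and it is bounded in terms of the usual energy \cite{Valli}. These estimates say nothing about a general map into $G_*(E)$. We prove that $r\leq\En(\phi)$, and that $r$ is exactly the infimum of $\En$ over the harmonic spheres of uniton number $r$ (Theorem \ref{Th:Energy}). In finite dimensions we determine all values of $r$ that are compatible with $p$ and with the constant factor $Q$ (Theorem \ref{Th:Range}), which corrects the estimate in \cite[Theorem 2.14]{FS}. Numbered references to \cite{FS} are to the arXiv version of July 2010.

One part of the classical theory does not carry over: a harmonic sphere of uniton number $r$ need not be a product of $r$ smooth unitons. It does become a product of $4r$ of them when a constant summand is added (Theorem \ref{Th:Factorization}).

We work in Segal's Grassmannian model \cite{Segal}, with the generating formula of Guest \cite{Guest}. Closed expressions for unitons in finite dimensions go back to Anand \cite{Anand}, and the operator theory of shift-invariant subspaces was applied to harmonic maps in \cite{APW}.

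Section \ref{Sec:Prelim} sets up the model in a Hilbert space. Section \ref{Sec:Main} contains the results: the construction in \ref{Sub:Construction}, the estimates in \ref{Sub:Estimates} and the factorizations in \ref{Sub:Factorization}. Their proofs are collected in \ref{Sub:Proofs}.

\section{Preliminaries: harmonic maps into $\U(E)$}\label{Sec:Prelim}

Throughout, $M$ is a connected Riemann surface with local coordinate $z=x+iy$. Operator-valued maps are smooth or holomorphic with respect to the operator norm $\|\cdot\|$. We identify the set $G_*(E)$ of closed subspaces of $E$ with the involutions in the unitary group $\U(E)$, by $F\mapsto\pi_F-\pi_F^\perp$.

For a smooth map $\phi:M\to\U(E)$ write $\frac12\phi^{-1}\d\phi=A_z\d z+A_{\bar z}\d\bar z$. The map is \emph{harmonic} if $\partial_{\bar z}A_z+\partial_zA_{\bar z}=0$. Its \emph{operator energy} is
\[
\En(\phi)=\frac1\pi\int_M\|A_z\|^2\,\d x\,\d y .
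\]
With this normalization a rational map $S^2\to\C P^1$ of degree $d$ has $\En=d$.

An \emph{extended solution} for $\phi$ is a smooth family $\Phi_\lambda:M\to\U(E)$, $\lambda\in S^1$, with $\Phi_1=I$ and
\begin{equation}\label{Eq:Extended}
\Phi^{-1}\d\Phi=(1-\lambda^{-1})A_z\,\d z+(1-\lambda)A_{\bar z}\,\d\bar z .
\end{equation}
Harmonicity is the integrability condition of \eqref{Eq:Extended}, so $\Phi$ exists if $\phi$ is harmonic and $M$ is simply connected. It is unique up to a constant loop on the left, and $\phi=Q\Phi_{-1}$ with $Q$ constant. The \emph{uniton number} of $\phi$ is the least degree of an extended solution that is polynomial in $\lambda$, and is infinite if there is none.

Let $\H=L^2(S^1,E)$, let $\H_+=\H_+(E)$ be its Hardy subspace, and let $P_0$ be the projection onto the constants. Put $W(z)=\Phi(z)\H_+$, with orthogonal projection $P(z)$. By \eqref{Eq:Extended}, the smooth sections of $W$ satisfy
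\begin{equation}\label{Eq:Model}
\lambda W\subseteq W,\qquad\partial_{\bar z}W\subseteq W,\qquad\lambda\partial_zW\subseteq W,
\end{equation}
and
\begin{equation}\label{Eq:B}
B:=\partial_zP=-\Phi\,\lambda^{-1}A_zP_0\,\Phi^{-1},\qquad\|B\|=\|A_z\|.
\end{equation}
Near a point $w$, the space $W(z)$ is the graph of an operator $W(w)\to W(w)^\perp$, which is holomorphic in $z$ by \eqref{Eq:Model}. Thus $W$ and $\H/W\cong W^\perp$ are locally trivial holomorphic Hilbert bundles. The curvatures $R=[\nabla_z,\nabla_{\bar z}]$ of their induced connections are
\begin{equation}\label{Eq:Curvature}
R_W=-B^*B,\qquad R_{W^\perp}=BB^* .
\end{equation}
In this convention a line bundle on a compact surface has degree $\frac1\pi\int R\,\d x\,\d y$.

The next three lemmas are classical for $\dim E<\infty$ \cite{Uhlenbeck,Segal}. We check that they hold in general. Note that two unitary loops with the same image of $\H_+$ differ by a constant on the right, because their quotient and its adjoint both preserve $\H_+$. We identify $\H_+/\lambda^r\H_+$ with $E^r$.

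\begin{lemma}\label{Lem:Loop}
Let $W$ be a closed subspace with $\lambda W\subseteq W$ and $\lambda^r\H_+\subseteq W\subseteq\H_+$. Let $\Pi=(\Pi_{ij})_{0\leq i,j<r}$ be the projection of $E^r$ onto $\H_+\ominus W$. Then $W=\Phi\H_+$ for the unitary loop
\begin{equation}\label{Eq:Loop}
\Phi_\lambda=I-(1-\lambda)\sum_{i,j}\lambda^i\,\Pi_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
By the Beurling--Lax--Halmos theorem \cite{Halmos}, $W=\Theta\,\H_+(W\ominus\lambda W)$, where the evaluation map $\Theta_\lambda:W\ominus\lambda W\to E$ is an isometry for almost every $\lambda\in S^1$. The elements of $W\ominus\lambda W$ are polynomials of degree at most $r$. So $\Theta$ is a polynomial, and is isometric on all of $S^1$. Each $\Theta_\lambda$ is onto, since $\lambda^re=\Theta(\Theta^*\lambda^re)$ for $e\in E$. Put $\Phi=\Theta\Theta_1^{-1}$.

For $|\mu|<1$, the projection of $e/(1-\bar\mu\lambda)$ onto $\Phi\H_+$ is $\Phi_\lambda\Phi_\mu^*e/(1-\bar\mu\lambda)$. Hence $(1-\bar\mu\lambda)\sum\lambda^i\bar\mu^j\Pi_{ij}=I-\Phi_\lambda\Phi_\mu^*$. Now let $\mu\to1$.
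\end{proof}

By a \emph{model} we mean a family of closed subspaces $\lambda^r\H_+\subseteq W(z)\subseteq\H_+$, for some $r$, that has smooth projection and satisfies \eqref{Eq:Model}. We write $\uW=W/\lambda^r\H_+\subseteq M\times E^r$. For a unitary involution $Q$ we set $(\nu_Qf)(\lambda)=Qf(-\lambda)$.

\begin{lemma}\label{Lem:Segal}
The loop \eqref{Eq:Loop} of a model $W$ is an extended solution. If $\nu_QW=W$, then the harmonic map $\phi=Q\Phi_{-1}$ takes values in $G_*(E)$, and
\begin{equation}\label{Eq:Symmetry}
Q\Phi_{-\lambda}=\Phi_\lambda\,\phi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Eq:Model}, $\Phi^{-1}\Phi_{\bar z}$ and $\lambda\Phi^{-1}\Phi_z$ preserve $\H_+$. So $\Phi^{-1}\Phi_z=-(\Phi^{-1}\Phi_{\bar z})^*$ involves only $\lambda^{-1}$ and $\lambda^0$. It vanishes at $\lambda=1$, which gives \eqref{Eq:Extended}. If $\nu_QW=W$, then $Q\Phi_{-\lambda}=\Phi_\lambda C$ with $C$ independent of $\lambda$. Setting $\lambda=1$ gives $C=\phi$, and then $\lambda=-1$ gives $\phi^2=I$.
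\end{proof}

\begin{lemma}\label{Lem:Normal}
A harmonic map $\phi$ with an extended solution has uniton number at most $r$ if and only if
\begin{equation}\label{Eq:Criterion}
\lambda^rW(w)\subseteq W(z)\qquad\text{for all }z,w\in M.
\end{equation}
In that case there is a unique extended solution for which the $W(z)$ have closed span $\H_+$. If $\phi$ takes values in $G_*(E)$, this solution satisfies $\phi=Q\Phi_{-1}$ and $\nu_QW=W$ for an involution $Q=\pi_{F_0}-\pi_{F_0}^\perp$.
\end{lemma}

\begin{proof}
Condition \eqref{Eq:Criterion} does not depend on the choice of $\Phi$. It holds if $\Phi$ is a polynomial of degree at most $r$, because then $\lambda^r\H_+\subseteq W\subseteq\H_+$.

Conversely, assume \eqref{Eq:Criterion} and normalize $\Phi(z_0)=I$. The closed span $\widehat W$ of the $W(z)$ satisfies $\H_+\subseteq\widehat W\subseteq\lambda^{-r}\H_+$. By Lemma \ref{Lem:Loop}, $\widehat W=\gamma\H_+$ for a unique unitary loop $\gamma$ with $\gamma_1=I$. Then $\lambda^r\H_+\subseteq\gamma^{-1}W\subseteq\H_+$, so $\gamma^{-1}\Phi$ is a polynomial of degree at most $r$. It is the required solution.

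Suppose that $\phi^2=I$ and put $Q_0=\phi(z_0)$. Since $\phi$ anticommutes with $\phi^{-1}\d\phi$, the maps $\Phi_{-\lambda}$ and $Q_0\Phi_\lambda\phi$ solve the same equation. They agree at $z_0$, hence everywhere. So $\nu_{Q_0}$ preserves $W$ and $\widehat W$, and $Q_0\gamma_{-\lambda}=\gamma_\lambda Q$ for a constant $Q$. This identity gives $Q^2=I$, $Q=Q_0\gamma_{-1}$ and $\nu_Q\gamma^{-1}=\gamma^{-1}\nu_{Q_0}$, which prove the last assertion.
\end{proof}

For $E=\C^n$ this is Uhlenbeck's extended solution of type one, and $Q$ is the constant map considered in \cite{FS}. We call $Q$ the \emph{constant factor} of $\phi$.

\section{Harmonic maps into $G_*(E)$}\label{Sec:Main}

\subsection{Explicit construction}\label{Sub:Construction}

Fix a closed subspace $F_0$ of $E$ and let $Q=\pi_{F_0}-\pi_{F_0}^\perp$. We treat each row of an array as a single operator.

\begin{definition}\label{Def:Array}
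Let $L$ be a holomorphic line bundle on $M$, and let $D$ be a Hilbert space with a unitary involution $J$. An \emph{$F_0$-array with $r$ rows} is a list $K_0,\ldots,K_{r-1}$ of holomorphic sections of $L\otimes\Hom(D,E)$ such that
\[
QK_i=(-1)^iK_iJ .
\]
Put $K=\sum\lambda^iK_i$. In a local coordinate and a local trivialization of $L$, let $\K(z):D^{r(r+1)/2}\to E^r$ be the block matrix with columns
\[
\lambda^lK^{(k)}(z)\bmod\lambda^r\qquad(0\leq k\leq l<r).
\]
The array is \emph{regular} if each point of $M$ has a neighbourhood on which the spectrum of $\K\K^*$ avoids a fixed interval $(0,c)$.
\end{definition}

Changing the coordinate or the trivialization multiplies $\K$ on the right by an invertible matrix of functions. This affects neither its range nor regularity.

\begin{theorem}\label{Th:Construction}
Let $E$ be a complex Hilbert space and $M$ a Riemann surface. Given a regular $F_0$-array with $r$ rows, let $\Pi=(\Pi_{ij})$ be the orthogonal projection of $E^r$ onto $\ker\K^*$. Then
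\begin{equation}\label{Eq:Formula}
\phi=(\pi_{F_0}-\pi_{F_0}^\perp)\Big(I-2\sum_{i,j=0}^{r-1}(-1)^i\,\Pi_{ij}\Big)
\end{equation}
is a harmonic map $M\to G_*(E)$ of uniton number at most $r$. Every harmonic map $M\to G_*(E)$ of uniton number at most $r$ is of this form.
\end{theorem}

If $E=D=\C^n$ and $J$ is diagonal, the columns of the $K_i$, divided by a meromorphic section of $L$, form an $F_0$-array in the sense of \cite{FS}. Regularity can then be omitted, because the range of $\K$ extends across the isolated points where its rank drops. The resulting model is that of \cite[\S2.3]{FS}, so \eqref{Eq:Formula} is the map of \cite[Theorem 2.5]{FS}.

On the sphere no hypothesis on the uniton number is needed, and the size of the data is controlled.

\begin{theorem}\label{Th:Main}
Let $E$ be a complex Hilbert space, let $\phi:S^2\to G_*(E)$ be harmonic, and put $d=\lfloor\En(\phi)\rfloor$. Then $\phi$ is given by \eqref{Eq:Formula} for a regular $F_0$-array with at most $d$ rows and with $L=\O(d)$. Thus the $K_i$ are operator polynomials in $z$ of degree at most $d$. For every $d\geq1$, neither bound can be lowered, even among finite-dimensional targets.

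More generally, let $M$ be compact of genus $g$, and let $\phi:M\to G_*(E)$ be a harmonic map that has an extended solution. Then $\phi$ comes from a regular array with at most $d$ rows, and $L$ may be any line bundle of degree $d+2g$.
\end{theorem}

\begin{example}
With two rows,
\[
\K=\begin{pmatrix}K_0&0&0\\K_1&K_0&K_0'\end{pmatrix}.
\]
Take $F_0=E=D^3$, $J=I$, $K_1=0$ and $K_0=T\circ(I,zI,z^2I)^{\mathrm t}$, where $T$ is any invertible operator on $E$. This array is regular on $S^2$, with $L=\O(2)$. If $Z_0$ and $Z_1$ are the ranges of $K_0$ and $(K_0,K_0')$, then \eqref{Eq:Formula} is the harmonic map $Z_0\oplus Z_1^\perp$.
\end{example}

\begin{example}
Regularity cannot be omitted in infinite dimensions. Take one row $K_0=z-T$, where $T$ is the unilateral shift. Then $\Pi$ has rank one for $|z|<1$ and vanishes for $|z|>1$.
\end{example}

For restricted Grassmannians, finite arrays suffice.

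\begin{theorem}\label{Th:Compact}
Let $\phi:S^2\to G_*(E)$ be harmonic, and suppose that $\phi(z)-\phi(z_0)$ is compact for all $z$. Then there is a finite-dimensional subspace $E_0$ such that $\phi$ is the direct sum of a harmonic map into $G_*(E_0)$ and a constant map into $G_*(E_0^\perp)$.
\end{theorem}

\subsection{Estimates for the uniton number}\label{Sub:Estimates}

The bound on the number of rows comes from the following estimate. Being stated for $\U(E)$, it also applies to maps into the unitary group of any unital $C^*$-algebra.

\begin{theorem}\label{Th:Energy}
{\rm(i)} Let $M$ be compact or $M=\C$, and let $\phi:M\to\U(E)$ be a harmonic map that has an extended solution. Then its uniton number is at most $\En(\phi)$.

{\rm(ii)} For every integer $r\geq1$ and every $\delta>0$, there is a harmonic map $\phi$ from $S^2$ into a finite-dimensional complex Grassmannian with uniton number $r$ and $\En(\phi)<r+\delta$.
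\end{theorem}

Now let $E=\C^n$, $0<p<n$ and $q=n-p$. Put
\[
\rho(k,p,q)=\begin{cases}\min\{k-1,\,2p-1,\,2q-2\}&\text{if }0\leq k<n,\\ \min\{2p-1,\,2q\}&\text{if }k=n.\end{cases}
\]

\begin{theorem}\label{Th:Range}
Let $F_0\subseteq\C^n$ have dimension $k$, and let $r\geq1$. There is a harmonic map $M\to G_p(\C^n)$ with constant factor $\pi_{F_0}-\pi_{F_0}^\perp$ and uniton number $r$ if and only if
\[
r\leq\max\{\rho(k,p,q),\ \rho(n-k,q,p)\}.
\]
\end{theorem}

\begin{example}
For $G_2(\C^5)$, uniton number three occurs exactly when $k=0,4,5$, in agreement with \cite[Example 2.13]{FS}. For $G_3(\C^8)$ and $k=3$ the maximum is four, while \cite[Theorem 2.14(ii)]{FS} would give at most three. The maximum is attained by $f\oplus g_1\oplus g_3$, where $f$ is a full holomorphic curve in $\mathbb P(F_0)$ and $g_0,\ldots,g_4$ is the Frenet frame of a full holomorphic curve in $\mathbb P(F_0^\perp)$.
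\end{example}

\subsection{A note on uniton factorizations}\label{Sub:Factorization}

We say that $\phi$ is a \emph{product of $m$ smooth unitons} if
\[
\phi=Q(\pi_1-\pi_1^\perp)\cdots(\pi_m-\pi_m^\perp),
\]
where $Q$ is constant, the $\pi_i$ are smooth orthogonal projections, and each $(\pi_1+\lambda\pi_1^\perp)\cdots(\pi_i+\lambda\pi_i^\perp)$ is an extended solution. By Lemmas \ref{Lem:Loop} and \ref{Lem:Segal}, this amounts to a \emph{chain} of models $\H_+=W_0\supseteq\cdots\supseteq W_m$ with $\lambda W_i\subseteq W_{i+1}$, ending at a model of $\phi$. In finite dimensions $m$ can be taken equal to the uniton number.

\begin{theorem}\label{Th:Factorization}
{\rm(i)} There is a harmonic map $S^2\to G_*(\ell^2)$ of uniton number two which is not a product of two smooth unitons.

{\rm(ii)} Let $\phi:S^2\to G_*(E)$ be harmonic, of uniton number $r$. There are a Hilbert space $E'$ and a constant $Q'\in G_*(E')$ such that $\phi\oplus Q'$ is a product of $4r$ smooth unitons, with all partial products taking values in $G_*(E\oplus E')$.
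\end{theorem}

We do not know the least number of factors in (ii), or whether the constant summand can be avoided by allowing more of them.

\subsection{Proof of the main results}\label{Sub:Proofs}

\begin{proof}[Proof of Theorem \ref{Th:Energy}(i)]
We may assume that $\En(\phi)<\infty$. Put $d=\lfloor\En(\phi)\rfloor$, and fix $w\in M$ and $v\in W(w)$. By Lemma \ref{Lem:Normal} it is enough to prove that
\[
s(z)=P^\perp(z)\,\lambda^dv
\]
vanishes identically. This is a holomorphic section of $\H/W\cong W^\perp$, and $|s|\leq|v|$.

Choose a local holomorphic section $\sigma$ of $W$ with $\sigma(w)=v$. For $z$ near $w$, Taylor's formula at $z$ gives
\[
v=\sum_{j=0}^d\frac{(w-z)^j}{j!}\,\sigma^{(j)}(z)+O(|z-w|^{d+1}).
\]
By \eqref{Eq:Model}, $\lambda^d\sigma^{(j)}(z)\in W(z)$ for $j\leq d$. Hence $s$ vanishes at $w$ to order at least $d+1$.

Suppose that $s\not\equiv0$, so that its zeros are isolated and of finite order. By \eqref{Eq:Curvature}, $\partial_z\partial_{\bar z}|s|^2=|\nabla_zs|^2-|B^*s|^2$. The Cauchy--Schwarz inequality and \eqref{Eq:B} then give $\partial_z\partial_{\bar z}\log|s|^2\geq-\|A_z\|^2$ away from the zeros. A zero of order $m$ contributes a point mass $\pi m$. So, as measures,
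\begin{equation}\label{Eq:Lelong}
\partial_z\partial_{\bar z}\log|s|^2\,\d x\,\d y\ \geq\ \pi(d+1)\,\delta_w-\|A_z\|^2\,\d x\,\d y .
\end{equation}
On any domain containing $w$, the right-hand side has mass at least $\pi(d+1-\En(\phi))>0$. If $M$ is compact this is impossible, since the left-hand side has total mass zero. If $M=\C$, Jensen's formula shows that the mean of $\log|s|^2$ over $|z-w|=t$ tends to $+\infty$ with $t$. This contradicts $|s|\leq|v|$.
\end{proof}

The next lemma supplies the arrays. In the compact case we use H\"ormander's method \cite{Hormander}, which does not involve the rank.

\begin{lemma}\label{Lem:Generation}
Let $W\supseteq\lambda^r\H_+$ be a model with $\nu_QW=W$, and let $\phi=Q\Phi_{-1}$. If $M$ is compact of genus $g$, let $L$ have degree $\lfloor\En(\phi)\rfloor+2g$. Otherwise let $L$ be trivial. Then there is an $F_0$-array with $r$ rows such that $K(z)$ maps $D$ onto $\uW(z)\otimes L_z$ for every $z\in M$.
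\end{lemma}

\begin{proof}
On a non-compact Riemann surface every holomorphic Hilbert bundle is trivial. Indeed its structure group is connected, and the Oka principle holds for such bundles \cite{Bungart}. Trivializing the two eigenbundles of $\nu_Q$ in $\uW$ gives the array.

Let $M$ be compact and fix $w\in M$. Write $L(-w)=\omega_M\otimes L'$, where $\omega_M$ is the canonical bundle. Then $\deg L'=\lfloor\En(\phi)\rfloor+1>\En(\phi)$. So $L'$ has a Hermitian metric whose curvature form is at least $\|A_z\|^2\d x\,\d y+\d a$, for some area form $\d a$. By \eqref{Eq:B} and \eqref{Eq:Curvature}, the bundle $\mathcal V=\uW\otimes L'$ has curvature at least $\d a$. For a smooth section $\psi$ of the dual bundle $\mathcal V^*$, integration by parts gives
\[
\int|\nabla_{\bar z}\psi|^2\,\d x\,\d y=\int\big(|\nabla_z\psi|^2-\langle R_{\mathcal V^*}\psi,\psi\rangle\big)\,\d x\,\d y\ \geq\ \int|\psi|^2\,\d a .
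\]
Hence, for each smooth $\mathcal V$-valued two-form $f$, the functional $\bar\partial\psi\mapsto\int\psi(f)$ is well defined and bounded in $L^2$. The Riesz representation theorem yields an $L^2$ section $u$ of $\mathcal V\otimes\omega_M=\uW\otimes L(-w)$ with $\bar\partial u=f$ weakly.

Take $f=\bar\partial(\chi\sigma)$, where $\sigma$ is a local holomorphic section of $\uW\otimes L$ with any prescribed value at $w$, and $\chi$ is a cut-off function equal to $1$ near $w$. This is allowed because $f$ vanishes near $w$. By Weyl's lemma, $\chi\sigma-u$ is a holomorphic section of $\uW\otimes L$, and $u$ is a holomorphic section of $\uW\otimes L(-w)$ near $w$. So $\chi\sigma-u$ has the prescribed value at $w$.

Let $D$ be the Hilbert space of holomorphic sections of $\uW\otimes L$, with an $L^2$ norm. Let $J$ be the involution induced by $\nu_Q$, and let $K(z)$ be evaluation at $z$. Cauchy's estimates show that $K$ is holomorphic in norm. We have just shown that it is onto, and $\nu_QK=KJ$ is the condition of Definition \ref{Def:Array}.
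\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Construction}]
For a regular array, $\Pi$ is locally the Riesz projection of $\K\K^*$ for a fixed circle around $0$, and so it is smooth. Moreover $\K\K^*(\K\K^*+\Pi)^{-1}=I-\Pi$. Hence the range $\uW$ of $\K$ is closed, and its smooth local sections are the $\K u$ with $u$ smooth. The columns of $\K$ are holomorphic, and modulo $\lambda^r$ both $\lambda$ and $\lambda\partial_z$ send each column to a column or to zero. So $W=\uW+\lambda^r\H_+$ is a model. It is $\nu_Q$-invariant, since $\nu_Q\lambda^lK^{(k)}=(-1)^l\lambda^lK^{(k)}J$. Lemmas \ref{Lem:Loop} and \ref{Lem:Segal} now give the first assertion.

Conversely, let $\phi$ have uniton number at most $r$. Take $W$ and $Q$ from Lemma \ref{Lem:Normal} and the array from Lemma \ref{Lem:Generation}. By \eqref{Eq:Model} all columns of $\K$ take values in $\uW$, and the first is onto. So $\K\K^*$ vanishes on $\uW^\perp$, and $\K\K^*+\Pi$ is invertible at every point. Its inverse is locally bounded by continuity, so the array is regular. Formula \eqref{Eq:Formula} follows from \eqref{Eq:Loop}.
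\end{proof}

We turn to the optimality of the estimate. Let $V=\C^{m+1}$, and let $T_0\subset\cdots\subset T_{m-1}\subset V$ be the osculating bundles of the rational normal curve $\sigma(z)=(1,z,\ldots,z^m)$. If $V$ is viewed as the space of binary forms of degree $m$, then $T_i$ consists of the multiples of the $(m-i)$th power of a linear form. Its annihilator has a similar description. Therefore
\begin{equation}\label{Eq:Splitting}
T_i\cong\O(i-m)^{i+1},\qquad V/T_i\cong\O(i+1)^{m-i}.
\end{equation}
Take $m=r$. Fix a rational map $S^2\to\C P^1$ of degree $r$, regarded as a subbundle $\Lambda\cong\O(-r)$ of the trivial bundle $\C^2$.

\begin{lemma}\label{Lem:Retraction}
Let $0\leq i<r$. For all large $N$ there is a holomorphic bundle map $\alpha:V/T_i\to(\C^2/\Lambda)^N$ with the following property. The bundle
\[
S_i=\{(v,u)\in V\oplus\C^{2N}:\ \alpha(v\bmod T_i)=u\bmod\Lambda^N\}
\]
admits a holomorphic bundle map $\tau_i:S_i\to T_i$ such that $\tau_i(v,0)=v$ for $v\in T_i$.
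\end{lemma}

\begin{proof}
Let $e\in H^1(\O(-2r))$ be the class of the extension $0\to\Lambda\to\C^2\to\C^2/\Lambda\to0$. Twist this sequence by $\O(-1)$, which has no cohomology. The connecting homomorphism shows that multiplication by $e$ is an isomorphism $H^0(\O(r-1))\to H^1(\O(-r-1))$. Every section of $\O(r-1)$ is a sum of products $ab$ with
\[
a\in\Hom(\O(i+1),\O(r)),\qquad b\in\Hom(\O(-r),\O(i-r)).
\]
By \eqref{Eq:Splitting}, a class in $H^1(\Hom(V/T_i,T_i))$ is a matrix with entries in $H^1(\O(-r-1))$. For large $N$ it can therefore be written as $\beta_*\alpha^*e^{\oplus N}$, with $\alpha:V/T_i\to(\C^2/\Lambda)^N$ and $\beta:\Lambda^N\to T_i$.

Do this for the class of $0\to T_i\to V\to V/T_i\to0$. The middle term of the extension $\alpha^*e^{\oplus N}$ is $X=\{(\bar v,u):\alpha(\bar v)=u\bmod\Lambda^N\}$. Its push-out by $\beta$ is isomorphic to $V$, so there is a holomorphic map $\varpi:X\to V$ with $\varpi(\bar v,u)\bmod T_i=\bar v$. Put $\tau_i(v,u)=v-\varpi(v\bmod T_i,u)$.
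\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Energy}(ii)]
Choose one $N$ for all $i$. Let $E=E_0\oplus\cdots\oplus E_r$, where each $E_j$ is a copy of $V\oplus\C^{2N}$. Put $Z_r=E$ and
\[
Z_i=\{(x_0,\ldots,x_r):\ x_i\in S_i,\ \ x_j=(\tau_ix_i,0)\text{ for all }j>i\}\qquad(0\leq i<r).
\]
Let $i<r-1$ and let $x$ be a section of $Z_i$. The components of $x$ with index $j>i$ all equal one vector $(v,0)$ with $v\in T_{i+1}$, and the same is true of $\partial_zx$. Such a vector lies in $S_{i+1}$, and $\tau_{i+1}(v,0)=v$. Hence $Z_i+\partial_zZ_i\subseteq Z_{i+1}$. This also holds trivially for $i=r-1$.

For $\varepsilon\neq0$, let $g_\varepsilon$ act on $E_j=V\oplus\C^{2N}$ as $\varepsilon^{2j}\oplus\varepsilon^{2j+1}$. Then
\[
W_\varepsilon=\sum_{i<r}\lambda^ig_\varepsilon Z_i+\lambda^r\H_+
\]
is a $\nu_I$-invariant model. It defines a harmonic map $\phi_\varepsilon:S^2\to G_*(E)$. The vector with all components equal to $(\sigma(w),0)$ lies in $Z_0(w)$. For $z\neq w$ it does not lie in $Z_{r-1}(z)$, because $\sigma(w)\notin T_{r-1}(z)$. So $\lambda^{r-1}W_\varepsilon(w)\not\subseteq W_\varepsilon(z)$, and by Lemma \ref{Lem:Normal} the uniton number of $\phi_\varepsilon$ is exactly $r$.

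Now let $\varepsilon\to0$. Locally, lift $\alpha$ to a holomorphic map $\tilde\alpha:V\to\C^{2N}$. Then $g_\varepsilon Z_i$ is the direct sum of $E_0\oplus\cdots\oplus E_{i-1}$ and the space of vectors with
\[
x_i=(v,\ \varepsilon\tilde\alpha v+u),\qquad x_j=\big(\varepsilon^{2(j-i)}\tau_i(v,\tilde\alpha v)+\varepsilon^{2(j-i)-1}\tau_i(0,u),\ 0\big)\quad(j>i),
\]
where $(v,u)\in V\oplus\Lambda^N$. This parametrization is polynomial in $\varepsilon$ and remains injective at $\varepsilon=0$. So $W_\varepsilon$ converges smoothly on $S^2$ to
\[
\bigoplus_{j<r}\lambda^j\big((V\oplus\Lambda^N)+\lambda\H_+(E_j)\big)\ \oplus\ \lambda^r\H_+(E_r).
\]
For this model, $A_z$ is the direct sum of zero and of copies of the operator $A_z$ of the single rational map $\Lambda$. Its operator energy is therefore $r$, and $\En(\phi_\varepsilon)\to r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
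By Theorem \ref{Th:Energy}(i), the uniton number of $\phi$ is at most $d$. The proof of Theorem \ref{Th:Construction}, with $L$ as in Lemma \ref{Lem:Generation}, gives the required array. The maps of Theorem \ref{Th:Energy}(ii), with $r=d$ and $\delta=1$, have $\lfloor\En\rfloor=d$ and need $d$ rows.

For the degree, let $\phi$ be a rational map $\Lambda\subset\C^2$ of degree $d$, so that $\En(\phi)=d$. Any model of $\phi$ is $W=\gamma(\Lambda+\lambda\H_+)$ with $\gamma$ a constant loop. The constant linear map $P_0\gamma^{-1}$ sends $W(z)$ onto $\Lambda(z)$. It kills $\lambda^r\H_+$, because the lines $\Lambda(z)$ have zero intersection. So some column of $\K$ yields a non-zero polynomial vector lying in $\Lambda(z)$. Such a vector has degree at least $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Compact}]
By Theorem \ref{Th:Main}, $\phi$ is given by \eqref{Eq:Formula}. The operators $A_z$ are compact, so by \eqref{Eq:B} $\Pi(z)-\Pi(z_0)$ is compact for all $z$. Hence orthogonal projection $T(z):\uW(z)\to\uW(z_0)$ is a holomorphic family of Fredholm operators, and $T(z_0)=I$. By the analytic Fredholm theorem \cite[\S XI.8]{GGK}, $T^{-1}$ is meromorphic on $S^2$ and its principal parts have coefficients of finite rank.

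Away from the finitely many poles, $\uW(z)$ is the graph of $Z(z)=T(z)^{-1}-I:\uW(z_0)\to\uW(z_0)^\perp$. Let $X'$ be the sum of the ranges of the polar coefficients of $Z$, and let $X$ be the sum of the ranges of their adjoints. Both are finite-dimensional. The functions $Z\pi_X^\perp$ and $\pi_{X'}^\perp Z$ are holomorphic on $S^2$ and vanish at $z_0$, so they are zero. Thus $\Pi(z)-\Pi(z_0)$ has range in $X\oplus X'$.

By \eqref{Eq:Formula}, the self-adjoint operators $\phi(z)-\phi(z_0)$ all have range in one finite-dimensional space $E_1$. They therefore vanish on $E_1^\perp$. Take $E_0=E_1+\phi(z_0)E_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Range}]
We pass to the associated $S^1$-invariant solution, following Burstall and Guest \cite{BG}; see also \cite{SW,CP}. Let $W$ be as in Lemma \ref{Lem:Normal}. Let $Z_i\subseteq\C^n$ consist of the coefficients of $\lambda^i$ of the elements of $W\cap\lambda^i\H_+$, and put $Z_{-1}=0$. Off a discrete set these are $Q$-invariant holomorphic subbundles, with $Z_i+\partial_zZ_i\subseteq Z_{i+1}$. The fibres of $Z_0$ span $\C^n$. By \eqref{Eq:Criterion}, the uniton number is the least $i$ with $\lambda^i\H_+\subseteq W$, that is, with $Z_i=\C^n$.

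Let $a_i$ and $b_i$ be the dimensions of the $(+1)$- and $(-1)$-eigenspaces of $Q$ on $Z_i/Z_{i-1}$. If $a_{i+1}=0$, then $Z_i\cap F_0$ is constant. It contains $Z_0\cap F_0$, whose fibres span $F_0$, so it equals $F_0$. Hence the non-zero $a_i$ are $a_0,\ldots,a_s$ for some $s$, with $s=-1$ if $k=0$. Likewise the non-zero $b_i$ are $b_0,\ldots,b_t$, and $r=\max\{s,t\}$. By \eqref{Eq:Symmetry}, $\nu_Q$ acts on $W/\lambda W$ as $\phi$. It acts on the graded pieces $\lambda^iZ_i/\lambda^iZ_{i-1}$ as $(-1)^iQ$. Therefore
\begin{equation}\label{Eq:Count}
k=\sum a_i,\qquad p=\sum_{i\text{ even}}a_i+\sum_{i\text{ odd}}b_i,\qquad q=\sum_{i\text{ odd}}a_i+\sum_{i\text{ even}}b_i .
\end{equation}
All such sequences occur. Indeed, choose full holomorphic curves from $M$ to $\mathbb P(F_0)$ and to $\mathbb P(F_0^\perp)$, omitting a space that is empty. Let $Z_i$ be the sum of their osculating bundles of ranks $a_0+\cdots+a_i$ and $b_0+\cdots+b_i$, and put $W=\sum_{i<r}\lambda^iZ_i+\lambda^r\H_+$.

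Let $0<k<n$. Then $b_0\geq1$, so \eqref{Eq:Count} gives $k\geq s+1$, $p\geq\lfloor s/2\rfloor+1$ and $q\geq\lceil s/2\rceil+1$. These say that $s\leq\rho(k,p,q)$. Conversely, let $1\leq s\leq\rho(k,p,q)$. Since $s+1\leq k\leq p+q-1$, we can write $k=x+y$ with
\[
\lfloor s/2\rfloor+1\leq x\leq p,\qquad\lceil s/2\rceil\leq y\leq q-1 .
\]
Choose positive $a_0,\ldots,a_s$ whose even terms add up to $x$ and whose odd terms add up to $y$. Put $b_0=q-y$ and $b_1=p-x$. Then \eqref{Eq:Count} holds and the uniton number is $s$.

If $k=n$, all $b_i$ vanish, and the same argument applies with $x=p$ and $y=q$. The statements about $t$ follow on exchanging $(k,p,q)$ with $(n-k,q,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Factorization}]
(i) For $0\leq\varepsilon\leq1$, consider the column $f=(z^2,\varepsilon z,\varepsilon^2)^{\mathrm t}$, the row $h=(\varepsilon^2,-2\varepsilon z,z^2)$ and the matrix $N=fh$. From $hf=hf'=0$ we get $N^2=NN'=0$. Hence
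\[
W^\pm_\varepsilon=\{\pm Nu+\lambda u:u\in\C^3\}+\lambda^2\H_+
\]
is a model on $\C$. Near $z=\infty$ it is spanned, modulo $\lambda^2$, by $\lambda\ker(z^{-2}h)$ and $\pm z^{-2}f+\lambda z^{-4}e_3$. So its projection is smooth on the compact set $S^2\times[0,1]$, and
\[
W=\bigoplus_{j\geq1}\big(W^+_{1/j}\oplus W^-_{1/j}\big)
\]
is a model on $S^2$. It is $\nu_Q$-invariant if $Q$ interchanges the two members of each pair. For $\varepsilon>0$ the values of $f$ span $\C^3$ and those of $h$ span its dual. It follows that the $W(z)$ have closed span $\H_+$ and intersection $\lambda^2\H_+$. Thus $W$ defines a map $\phi:S^2\to G_*(\ell^2)$ of uniton number two. Moreover, it is the only model of $\phi$ containing $\lambda^2\H_+$: if $\gamma^{-1}W$ is one, then $\H_+\subseteq\gamma\H_+$ and $\lambda^2\gamma\H_+\subseteq\lambda^2\H_+$.

Suppose that $\H_+\supseteq W_1\supseteq W$ is a chain. Then $W+\lambda\H_+\subseteq W_1\subseteq\H_+\cap\lambda^{-1}W$. Consider the summand $\C^3$ belonging to $W^+_{1/j}$. Its first basis vector $e_1$ is orthogonal to $W_1(0)$. For $z\neq0$, however, $W_1(z)$ contains $z^{-2}f(z)$, whose distance from $e_1$ tends to zero as $j\to\infty$. So the projections onto $W_1(z)$ and $W_1(0)$ are at distance one for every $z\neq0$, and $W_1$ is not continuous.

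\smallskip
(ii) We may assume that $r\geq1$. Take $W$ and $Q$ from Lemma \ref{Lem:Normal} and the array from Lemma \ref{Lem:Generation}. Let $V$, $\sigma$ and $T_i$ be as above, now with $m=\lfloor\En(\phi)\rfloor\geq r$. Give $E_1=V\otimes D$ the involution $I\otimes J$. As $K$ has degree at most $m$ in $z$, we can write $K(z)u=\kappa(\sigma(z)\otimes u)$. Here $\kappa$ is a polynomial in $\lambda$ with constant coefficients in $\Hom(E_1,E)$, and it intertwines the two involutions $\nu$. Consequently all the models below are $\nu$-invariant. Put
\[
X_1=\sum_{i<r}\lambda^iT_i\otimes D+\lambda^r\H_+(E_1),\qquad X=\{(x,y):x\in X_1,\ y-\kappa x\in\lambda^r\H_+(E)\}.
\]
Thus $X$ is the image of $X_1\oplus\lambda^r\H_+(E)$ under the constant automorphism $(x,y)\mapsto(x,y+\kappa x)$ of $\H_+(E_1\oplus E)$, which commutes with $\lambda$. Hence the spaces $X+\lambda^i\H_+$, $0\leq i\leq r$, are models. They form a chain from $\H_+$ to $X$.

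The map $(x,y)\mapsto y$ sends $X(z)$ onto $W(z)$ for every $z\in S^2$, by \eqref{Eq:Model} and the surjectivity of $K(z)$. For $0\leq i\leq r$ let
\[
Y_i=\{(x,y)\in X:y\in\lambda^iW\}.
\]
This is the kernel of a surjective smooth bundle map $X\to W/\lambda^iW$, so its projection is smooth. It satisfies \eqref{Eq:Model} because $X$ and $\lambda^iW$ do, and it contains $\lambda^{2r}\H_+$. The $Y_i$ therefore form a chain from $Y_0=X$ to
\[
Y_r=W'\oplus\lambda^rW,\qquad W'=\{x\in X_1:\kappa x\in\lambda^r\H_+(E)\}.
\]
Altogether we have a chain $C_0\supseteq\cdots\supseteq C_{2r}$ from $\H_+$ to $W'\oplus\lambda^rW$. The models $\lambda^iC_{2r-i}$ form a second chain, from $W'\oplus\lambda^rW$ to $\lambda^{2r}\H_+$.

We finish with Eilenberg's swindle in $E\oplus E'$, where $E'=E_1\oplus E\oplus E_1\oplus E\oplus\cdots$. A direct sum of copies of one model is again a model. Apply the first chain simultaneously to the pairs of summands $(1,2),(3,4),\ldots$ of $E\oplus E'$. In $2r$ steps this leads from $\H_+$ to
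\[
\lambda^rW\oplus W'\oplus\lambda^rW\oplus W'\oplus\cdots .
\]
Now keep the first summand fixed and apply the second chain to the pairs $(2,3),(4,5),\ldots$. After $2r$ further steps we reach $\lambda^rW\oplus\lambda^{2r}\H_+(E')$, whose loop is $\lambda^r\Phi\oplus\lambda^{2r}I$. Take $(-1)^r\big(Q\oplus(I\otimes J)\oplus Q\oplus\cdots\big)$ as the initial constant map. By Lemma \ref{Lem:Segal}, all partial products take values in $G_*(E\oplus E')$, and the last one is $\phi\oplus Q'$ with $Q'$ constant.
\end{proof}

\end{document}
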